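\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\A{{\mathbb A}}
\newcommand\Pp{{\mathbb P}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\OO{{\cal O}}
\newcommand\OS{{\cal O}_S}
\newcommand\ord{{\rm ord}}
\newcommand\N{{\rm N}}
\newcommand\gp{{\mathfrak p}}
\newcommand\gP{{\mathfrak P}}

\title{Integral points, divisibility by linear forms and strong approximation in positive Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a local-global principle for arbitrarily many simultaneous divisibilities $L_i(x)\,|\,g_i(x)$, where the $L_i$ are linear forms and the $g_i$ have degree one, over every ring of $S$-integers with enough units ($\Z[1/210]$, for instance). This gives, for every $n\geq2$, simply connected smooth affine varieties of dimension $n$ and logarithmic Kodaira dimension $n-1$ which satisfy strong approximation. Vojta's conjecture allows no larger value. For polynomials $g_i$ of any degree we prove that the solutions are Zariski-dense once $S$ is large.
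\end{abstract}

\section{Introduction}

This paper is concerned with the existence of integral points on rational affine varieties, and in particular with the divisibility problems studied by Corvaja and Zannier in \cite{cz}. One is given polynomials $f_i,g_i$ and asks for the $S$-integral points $x$ at which $f_i(x)$ divides $g_i(x)$ for every $i$.
\smallskip

In two variables, by Theorem 2 of \cite{cz}, three such conditions in general position, with $\deg f_i\geq\max\{1,\deg g_i\}$, already confine the solutions to a curve. The linear case gave the first simply connected smooth surface with degenerate integral points; see \cite{rtw} for more variables. These are instances of Vojta's conjecture, by which integral points are not Zariski-dense when the logarithmic Kodaira dimension $\bar\kappa$ equals the dimension. Two proofs of the full conjecture were announced in December 2026 (see \cite{oai} and the account in \cite{le}); we make no use of them.

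The other half of the problem is to show that integral points are abundant when geometry does not prevent it. Campana \cite{ca} has conjectured precisely when they should be potentially dense, and \cite{cz2} suggests that on simply connected varieties density should go together with the Hilbert property. The strongest form of abundance is {\it strong approximation}: local integral points can be approximated by global ones.

The density results in \cite{be}, \cite{ht}, \cite[\S4]{cz}, \cite{ly}, and the Hilbert property in \cite{co}, are obtained by starting from a curve which has infinitely many integral points and is transverse to a pencil of affine conics. This gives little control on congruences. Harpaz \cite{ha} proved by descent the existence of integral points on certain pencils of conics without such a curve. Strong approximation is known, up to the Brauer--Manin obstruction \cite{ctx}, for homogeneous spaces, toric varieties, various fibrations, and equations in many variables. As far as we know, it has not been proved for any simply connected variety with $\bar\kappa>0$.

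We shall prove it for a class of varieties with $\bar\kappa=\dim-1$. They come from the linear divisibility problem of \cite{cz} on dropping a single one of the general position conditions: we let the hyperplanes $f_i=0$ pass through a common point. The number of divisibilities is then arbitrary.
\medskip

The method is as follows. If the $L_i$ are linear forms, multiplying $x$ by a unit leaves the ideals $(L_i(x))$ unchanged and moves $g_i(x)$ modulo them. So we look for $x$ such that all the $L_i(x)$ are essentially prime and the units nearly fill up the product of the residue groups. We obtain suitable primes by the method of Gupta--Murty \cite{gm} and Heath-Brown \cite{hb} for Artin's primitive root conjecture. We place them in the required pattern by the relative Szemer\'edi theorem of Conlon, Fox and Zhao \cite{cfz}, which extends work of Green and Tao \cite{gt}. Some power residue symbols remain, and these are controlled by a colouring argument and by reciprocity.

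Primitive roots were applied to division chains by Cooke and Weinberger \cite{cw}, under the Riemann hypothesis, and additive combinatorics to points on fibrations in \cite{bms}, \cite{ha}. Patterns of prime elements are treated in \cite{kmmsy}, and patterns of primes with a given primitive root, again under the Riemann hypothesis, in \cite{ft}. All our results are unconditional.
\medskip

We pass to the precise statements. Let $k$ be a number field, containing exactly $w$ roots of unity. Let $S$ be a finite set of places including the archimedean ones, and $\OS$ the ring of $S$-integers. Let $n\geq2$ and let $L_1,\ldots,L_m$ be non-zero, pairwise non-proportional linear forms on $k^n$. We consider the system
\begin{equation}\label{div}
L_i(x)\ |\ g_i(x),\qquad i=1,\ldots,m,
\end{equation}
where $g_i=c_i(M_i-1)$, with $c_i\in k^*$ and $M_i$ a linear form independent of $L_i$. In other words, $g_i$ has degree one, is non-constant on the hyperplane $L_i=0$, and $g_i(0)\neq0$.

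Let $V\subset\A^n$ be the complement of the hyperplanes $L_i=0$. A {\it solution} over a ring $R=\OS$ or $R=\OO_v$ is a point $x$ of $V$ such that its coordinates and all the quotients $g_i(x)/L_i(x)$ lie in $R$. We denote by $\Omega_v$ the set of solutions over $\OO_v$; it is open in $k_v^n$.
\medskip

\noindent{\bf Definition}. Two indices $i\neq j$ are {\it linked} if $L_i,M_i$ and $L_j,M_j$ span the same space of forms. In this case $M_i\equiv\alpha_{ij}L_j$ modulo $L_i$ for a unique $\alpha_{ij}\in k^*$, and for $x\in V(k_v)$ we put
$$A_{ij,v}(x)=\big(\alpha_{ij}L_j(x),\ \alpha_{ji}L_i(x)\big)_v ,$$
the Hilbert symbol of order $w$.
\medskip

For almost all $v$ this symbol is trivial on $\Omega_v$, since either both entries are units or one of them is $\equiv1\pmod v$. For $x\in V(k)$ its product over all $v$ is $1$, by Hilbert's reciprocity law. Our main result says that nothing else constrains the solutions.

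\begin{theorem}\label{main}
There is a number $r$, depending only on $[k:\Q]$, such that the following holds whenever $\#S\geq r$; for $k=\Q$ one can take $r=5$. Let $T$ be a finite set of places disjoint from $S$. For every place $v$ let $x_v\in V(k_v)$, with $x_v\in\Omega_v$ for $v\notin S\cup T$. Suppose that
\begin{equation}\label{rec}
\prod_vA_{ij,v}(x_v)=1\qquad\mbox{for all linked }i,j.
\end{equation}
Then there exist points $x\in V(k)$, arbitrarily close to $x_v$ for $v\in T$, such that $x\in\Omega_v$ for all $v\notin S\cup T$.
\end{theorem}

Note that $r$ does not depend on the number of divisibilities. Often the condition (\ref{rec}) disappears:

\begin{corollary}\label{noobs}
Let $\#S\geq r$. Suppose that no two indices are linked (the general case for $n\geq3$), or that $S$ contains at least $m-1$ finite places. Then Theorem \ref{main} holds without the hypothesis {\rm(\ref{rec})}. In particular the solutions of {\rm(\ref{div})} over $\OS$ are dense in $\prod_{v\notin S}\Omega_v$.
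\end{corollary}

\begin{corollary}\label{hilb}
If $\#S\geq r$ and {\rm(\ref{div})} has one solution over $\OS$, then its solutions are Zariski-dense in $\A^n$, and do not form a thin set.
\end{corollary}

For example, whatever the non-zero integers $c_1,\ldots,c_m$, the pairs $(x,y)$ in $\Z[1/210]^2$ with
$$x-y\ |\ y-c_1,\qquad x-2y\ |\ y-c_2,\qquad\ldots,\qquad x-my\ |\ y-c_m$$
do not form a thin set, because $(1,0)$ is one of them.
\medskip

The solutions of (\ref{div}) are integral points on the affine variety $X\subset\A^{n+m}$ given by $L_i(x)y_i=g_i(x)$, $i=1,\ldots,m$. We say that the system is {\it non-degenerate} if the following conditions hold:
\begin{itemize}
\item any $n$ of the forms $L_i$ are linearly independent;
\item for each set $I$ of indices, the polynomials $L_i,g_i$ $(i\in I)$ have either no common zero or linearly independent linear parts.
\end{itemize}
Both hold for general coefficients, and always when $n=2$. The geometric meaning of Theorem \ref{main} is then given by:

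\begin{theorem}\label{geo}
For a non-degenerate system with $m>n$, the variety $X$ is smooth, of dimension $n$, simply connected, and $\bar\kappa(X)=n-1$. If $\#S\geq r$, it satisfies strong approximation off $S$ with Brauer--Manin obstruction. Under the hypotheses of Corollary \ref{noobs} it satisfies strong approximation off $S$.
\end{theorem}

So strong approximation holds, over the fixed ring $\Z[1/210]$, on varieties of every dimension which only just fail to be of logarithmic general type. For $n=2$, $X$ is obtained from the plane by blowing up one point on each of $m$ concurrent lines, and removing their strict transforms and the line at infinity. With three non-concurrent lines the same construction gives the surface of \cite[Corollary 2]{cz}, whose integral points are never Zariski-dense.
\medskip

If only density is required, the degree of the dividend can be arbitrary.

\begin{theorem}\label{dens}
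Let $F=L_1\cdots L_m$, with the $L_i$ as above. Let $g\in k[x_1,\ldots,x_n]$ be a polynomial whose restriction to each hyperplane $L_i=0$ is neither zero nor homogeneous. Then, for a suitable finite set $S$ of places of $k$, the points $x\in\OS^n$ with $F(x)\neq0$ and $g(x)/F(x)\in\OS$ are Zariski-dense in $\A^n$.
\end{theorem}

Since binary forms split over a finite extension, we obtain at once:

\begin{corollary}\label{binary}
Let $F(x,y)$ be a binary form without repeated factors, and $g(x,y)$ a polynomial which is neither zero nor homogeneous on any of the lines composing $F=0$, both with algebraic coefficients. Over a suitable ring of $S$-integers, the solutions of $F(x,y)\,|\,g(x,y)$ are Zariski-dense.
\end{corollary}

Some hypothesis on $g$ is needed: for $g=1$ and $\deg F\geq3$ the solutions lie on finitely many lines, by the Thue--Mahler theorem. Likewise, Theorem \ref{main} needs both units and reciprocity:

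\begin{theorem}[Counter-example]\label{ctex}
For $n=2$ and $m\geq2$, the solutions of {\rm(\ref{div})} over $\Z$ lie on finitely many lines. Also, for every $k$ and $S$ there is a system with $n=2$ for which Theorem \ref{main} is false without the hypothesis {\rm(\ref{rec})}.
\end{theorem}

In \S\ref{proofs} we prove a statement on patterns of primes, Proposition \ref{key}, and deduce from it Theorems \ref{main} and \ref{dens} and Corollaries \ref{noobs} and \ref{hilb}. The geometric assertions are proved in \S\ref{geometry}. The last section contains the proof of Theorem \ref{ctex}.

\section{Proofs of main results}\label{proofs}

We write $\N$ for the norm to $\Q$ (or to $\Q_p$), and $\mu_q$ for the group of $q$-th roots of unity. For a finite set $P$ of rational primes, ``outside $P$'' means at all finite places not above $P$. We use freely the standard properties of Hilbert symbols \cite[Ch.~XIV]{se1}.

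We shall need primes $p$ for which $p-1$ has as few small factors as possible. For this we may have to pass to an auxiliary field.
\medskip

\noindent{\bf Definition}. Let $q$ be an even integer and $K$ a number field containing $\mu_q$. An element $\theta_p\in(\OO_K\otimes\Z_p)^*$ is {\it admissible} if $\ord_p(\N\theta_p-1)=\ord_p\,q$. The field $K$ is {\it $q$-good} if admissible elements exist for every prime $p$.
\medskip

The field $\Q$ is $2$-good (take $\theta_p=-1$). If $K\supset k$ is $q$-good then $w\,|\,q$, since all norms of local units are $\equiv1$ modulo $w$.

\begin{lemma}\label{good}
For every $D$ there exists $q$ such that $K_0(\mu_q)$ is $q$-good for every number field $K_0$ of degree $\leq D$.
\end{lemma}

\begin{proof}
For each $p$ choose a $D!$-th power $a_p\neq1$ in $\Z_p^*$, with $a_p\not\equiv1\pmod p$ unless $p-1$ divides $D!$. Put $q=\prod_pp^{\ord_p(a_p-1)}$. The $p$-adic cyclotomic character maps an inertia group of $K_0$ above $p$ onto a subgroup of index $\leq D$ in $\Z_p^*$, which therefore contains $a_p$. An inertia element with value $a_p$ fixes $\mu_q$, so it belongs to the inertia group of $K=K_0(\mu_q)$ at some place. By local class field theory, $a_p$ is the norm of a unit at that place. Take this unit as one component of $\theta_p$, and $1$ for the others.
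\end{proof}

From now on $K\supset k$ is $q$-good. We denote its places by $\nu$, and its Hilbert symbols of order $q$ by $(\ ,\ )_\nu$. Given $\theta=(\theta_p)_{p\in P}$ and $s\in K^*$, we put
$$\langle s,\theta\rangle=\prod_{\nu\ {\rm above}\ P}(s,\theta)_\nu\ \in\mu_q .$$
For $s\in k^*$ the projection formula gives
\begin{equation}\label{proj}
\langle s,\theta\rangle^{q/w}=\prod_{v\ {\rm above}\ P}(s,\N_{K/k}\theta)_v .
\end{equation}

\begin{lemma}\label{adjust}
Let $p>q+1$ be a prime and let $\theta_p$ be admissible.

{\rm(i)} Let $\nu|p$ be unramified over $\Q$ and let $s\in K$, $\ord_\nu s=\pm1$. By changing the $\nu$-component of $\theta_p$, keeping $\theta_p$ admissible, one can give $(s,\theta)_\nu$ any value in $\mu_q$.

{\rm(ii)} Suppose that $p$ splits completely in $K$. Let $v|p$ be a place of $k$ and let $s\in k$, $\ord_vs=\pm1$. By changing the components of $\theta_p$ above $v$, keeping $\N_{K/k}\theta_p$ fixed, one can multiply $\prod_{\nu|v}(s,\theta)_\nu$ by any element of $\mu_{q/w}$.
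\end{lemma}

\begin{proof}
Here $(s,\theta)_\nu$ is the $q$-th power residue symbol of $\theta$ modulo $\nu$, or its inverse.

(i) Choose a component with the required symbol. Multiplying it by $q$-th powers of units multiplies $\N\theta_p$ modulo $p$ by arbitrary $q$-th powers in $\F_p^*$. There are at least two of these, so we can avoid $\N\theta_p\equiv1$.

(ii) Let $a\in\Z_p^*$ be a primitive root. For $\nu|v$ let $\zeta_\nu\in\mu_q$ be congruent to $a^{(p-1)/q}$ modulo $\nu$. Multiplying the $\nu$-component by $a$ and the $\nu'$-component by $a^{-1}$ preserves the norm and multiplies the product by $(\zeta_\nu/\zeta_{\nu'})^{\pm1}$. The $\zeta_\nu$ are all the conjugates $\zeta^b$ over $k$ of a primitive $q$-th root of unity $\zeta$. The greatest common divisor of $q$ and the numbers $b-1$ is $\#(\mu_q\cap k)=w$. Hence these quotients generate $\mu_{q/w}$.
\end{proof}

The main tool is the following statement.

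\begin{proposition}\label{key}
Let $K\supset k$ be $q$-good and put $\eta=\max\{2,[K:\Q]-2\}$. Let $\Gamma\subset k^*$ be a finitely generated group of rank $\geq2\eta$. Let $a_1,\ldots,a_m\in k$ be distinct, and let $s_1,\ldots,s_m\in K^*$. Let $P$ be a finite set of primes, containing those which divide $q$ or ramify in $K$, such that outside $P$ the $a_i$ are integral and the $s_i$ and the elements of $\Gamma$ are units. Let $\theta=(\theta_p)_{p\in P}$ be admissible, with
$$\langle s_i,\theta\rangle=1\qquad(i=1,\ldots,m).$$
Finally let $Q$ be a positive integer composed of primes of $P$. Then there exist $z,t\in\OO_k$, $u\in\Gamma$, and prime ideals $\gP_1,\ldots,\gP_m$ of $K$, whose norms are distinct primes not in $P$, such that:
\begin{enumerate}
\item[\rm(a)] $z\equiv\N_{K/k}\theta$ and $t\equiv0$ modulo $Q$, and $t\neq0$;
\item[\rm(b)] $z+a_it$ generates the prime ideal $\gp_i=\gP_i\cap\OO_k$;
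\item[\rm(c)] $ut\equiv s_i\pmod{\gP_i}$ for every $i$.
\end{enumerate}
\end{proposition}

Its proof needs two lemmas. In the first one we suppose that $Q$ is divisible by all the primes of $P$, to such high powers that every $\theta'\equiv\theta\pmod Q$ is admissible and $\theta'/\theta$ is a $q$-th power. We fix $\delta$ with $1/(2\eta+1)<\delta<1/(2\eta)$.

\begin{lemma}\label{artin}
For large $Y$ there are $\gg Y/\log^2Y$ primes $p\in(\sqrt Y,Y]$ of the form $p=\N\Pi$, where $\Pi\in\OO_K$ is totally positive, $\Pi\equiv\theta\pmod Q$, all the conjugates of $\Pi$ are $\ll Y^{1/[K:\Q]}$, and:
\begin{itemize}
\item all the prime factors of $(p-1)/q$ exceed $Y^\delta$;
\item the image of $\Gamma$ in $(\OO_K/\Pi)^*$ contains all $q$-th powers.
\end{itemize}
\end{lemma}

\begin{proof}
We follow \cite{gm}. Let $\mathfrak c$ be the narrow ray class modulo $Q$ formed by the ideals with a totally positive generator $\equiv\theta$, and let $h$ be the number of narrow ray classes. We apply the Bombieri--Vinogradov theorem of Murty and Petersen \cite{mp} to the ray class field, which is abelian over $K$ and meets $\Q(\mu_j)$ only in $\Q$ when $(j,Q)=1$. It gives, for all $\epsilon,A>0$,
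$$\sum_{\substack{j\leq Y^{1/\eta-\epsilon}\\(j,Q)=1}}\Big|\#\{\gP\in{\mathfrak c}:\ \N\gP\leq Y,\ \N\gP\equiv1\ ({\rm mod}\ j)\}-\frac{{\rm li}\,Y}{h\varphi(j)}\Big|\ll\frac Y{\log^AY}.$$
(For $K=\Q$ this is the classical theorem.) Since $2\delta<1/\eta$, the lower bound linear sieve \cite[Ch.~12]{fi} yields $\gg Y/\log^2Y$ primes $\gP\in\mathfrak c$ of norm $\leq Y$ such that $\N\gP-1$ has no prime factor $\leq Y^\delta$ outside $P$. Discard the $O(\sqrt Y)$ among them whose norm is not a prime $p>\sqrt Y$. By admissibility, $(p-1)/q$ is an integer without prime factors in $P$. This gives the first property.

If the second property fails, the index of the image of $\Gamma$ has a prime factor $>Y^\delta$, so the image has order at most $Y_1=Y^{1-\delta}$. We now use an argument of Matthews \cite{ma}. Take independent $\gamma_1,\ldots,\gamma_{2\eta}\in\Gamma$. By the box principle, $\gP$ divides a non-zero number $\prod\gamma_j^{e_j}-1$ with $|e_j|\leq Y_1^{1/2\eta}$. There are $O(Y_1)$ such numbers, each with $O(Y_1^{1/2\eta})$ prime divisors. Since $(1-\delta)(1+\frac1{2\eta})<1$, we may discard these $\gP$ too.

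At most $[K:\Q]$ ideals have the same norm $p$. Choose one, and multiply its generator by a totally positive unit $\equiv1\pmod Q$ so that its conjugates have comparable size.
\end{proof}

For the second lemma put $D=[k:\Q]$, identify $\OO_k$ with $\Z^D$, and let $f(a)=\N a\cdot(\N a-1)$.

\begin{lemma}\label{pattern}
Fix $c,\delta'>0$, a finite set $P$ of primes, and a finite set $H\subset\OO_k$ containing $0$ and $1$. Let $B$ be large. Let ${\cal A}\subset\OO_k\cap[-B,B]^D$ have at least $cB^D/\log^2B$ elements, and suppose that for $a\in\cal A$ the integer $f(a)$ has no prime factor $\leq B^{\delta'}$ outside $P$. Then there are at least $B^{2D}(\log B)^{-2\#H-1}$ pairs $(z,t)\in\OO_k^2$ with $z+Ht\subset\cal A$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 3.1]{cfz}. Let $G=\OO_k/U\OO_k$, for an integer $U\to\infty$. Consider the linear forms in $2\#H$ variables
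\begin{equation}\label{forms}
\sum_{h'\in H\setminus\{h\}}(h'-h)\,x_{h'}^{(\iota_{h'})},\qquad h\in H,\quad\iota\in\{0,1\}^{H\setminus\{h\}} .
\end{equation}
{\it Let $\Phi:G\to\R_{\geq0}$ be such that, for any distinct forms $\psi_1,\ldots,\psi_l$ in {\rm(\ref{forms})}, the mean of $\prod\Phi\circ\psi_i$ on $G^{2\#H}$ is $1+o(1)$. If $0\leq\Phi'\leq\Phi$ and $\Phi'$ has mean $\gg1$, then the mean of $\prod_{h\in H}\Phi'(z+ht)$ on $G^2$ is $\gg1$.}

We construct $\Phi$ as in \cite[Appendix D]{gt2}, with a sieve of dimension two.
\smallskip

{\it The weight}. Let $\omega\to\infty$ so slowly that $W=\prod_{p\leq\omega}p\leq\log\log B$. Let $\sigma(p)$ be the proportion of $a\in\OO_k/p$ with $p\,|\,f(a)$. For unramified $p$ the norm maps $(\OO_k/p)^*$ onto $\F_p^*$, so
$$1-\sigma(p)=\Big(1-\frac1{p-1}\Big)\prod_{\gp|p}\Big(1-\frac1{\N\gp}\Big).$$
Let ${\cal Z}(s)$ be $\zeta(s)\zeta_k(s)$ deprived of its Euler factors at $p\leq\omega$, and put $C=\lim_{s\to0}s^2{\cal Z}(1+s)$. Then $C\ll1$, and by the last formula $\cal A$ meets $\ll CW^D$ classes modulo $W$. Put $U=\lfloor B/W\rfloor$, and fix $\epsilon>0$ small in terms of $H$. By the box principle there is $b\in\OO_k$ such that
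$${\cal A}'=\{a\in\OO_k\cap[0,\epsilon U]^D:\ Wa+b\in{\cal A}\}$$
has $\gg U^D/(C\log^2B)$ elements.

Fix a smooth real function $\chi$, supported in $[-1,1]$, with $\chi(0)=1$. Put $c_\chi=\int_0^\infty x\chi''(x)^2dx>0$. Let $R=B^\gamma$, where $\gamma>0$ is small in terms of $\delta'$ and $H$. With $\mu$ the M\"obius function, define for $a\in\OO_k$
$$\Phi(a)=\frac{C\log^2R}{c_\chi}\Bigg(\sum_{\substack{j|f(Wa+b)\\(j,W)=1}}\mu(j)\,\chi\Big(\frac{\log j}{\log R}\Big)\Bigg)^2 .$$
On ${\cal A}'$ the inner sum equals $1$.
\smallskip

{\it Correlations}. Let $\psi_1,\ldots,\psi_l$ be distinct forms (\ref{forms}), to which arbitrary constants in $\OO_k$ have been added. We claim that $\prod\Phi\circ\psi_i$ has mean $1+o(1)$ on every box with all sides $\geq\sqrt U$, uniformly in the box and the constants.

Expand the squares. There are at most $R^{2l}$ terms, each periodic with period at most $R^{2l}$. So we may replace their means on the box by their means on a period, with a total error $O(R^{4l}U^{-1/2})$, which is negligible. Write $e^x\chi(x)=\int\phi(\xi)e^{-ix\xi}d\xi$, with $\phi$ rapidly decreasing, and put $\tau_j=(1+i\xi_j)/\log R$, $\tau_j'=(1+i\xi_j')/\log R$. Apart from the normalizing factors, the mean becomes
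\begin{equation}\label{integral}
\int\prod_{p>\omega}E_p\ \prod_{j=1}^l\phi(\xi_j)\phi(\xi_j')\,d\xi_j\,d\xi_j' ,
\end{equation}
with Euler factors $E_p$ which we now compute. Given two of the forms, each involves a variable missing from the other, with a coefficient invertible modulo $p>\omega$. Hence the pair is equidistributed in $(\OO_k/p)^2$, and
$$E_p=1-\sigma(p)\sum_{j=1}^l\big(p^{-\tau_j}+p^{-\tau_j'}-p^{-\tau_j-\tau_j'}\big)+O(p^{-2}).$$
The Euler factor of ${\cal Z}(1+\tau)^{-1}$ at $p$ is $1-\sigma(p)p^{-\tau}+O(p^{-2})$. Therefore
$$\prod_{p>\omega}E_p=(1+O(1/\omega))\prod_{j=1}^l\frac{{\cal Z}(1+\tau_j+\tau_j')}{{\cal Z}(1+\tau_j)\,{\cal Z}(1+\tau_j')} .$$
This is $\ll(\log R)^{O(1)}$, so in (\ref{integral}) we may restrict to $|\xi_j|,|\xi_j'|\leq\sqrt{\log R}$. In that range ${\cal Z}(1+\tau)=(1+o(1))C\tau^{-2}$. Moreover
$$\iint\Big(\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}\Big)^2\phi(\xi)\phi(\xi')\,d\xi\,d\xi'=c_\chi,$$
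as one sees from $a^{-2}=\int_0^\infty xe^{-ax}dx$. Thus (\ref{integral}) equals $(1+o(1))\,c_\chi^l(C\log^2R)^{-l}$, proving the claim.
\smallskip

{\it Conclusion}. View $\Phi$ as a function on $G$, using representatives in $[0,U)^D$. Cut the range of the variables into boxes with sides between $\sqrt U$ and $3\sqrt U$. On each box, each form takes values in $O(1)$ translates of $[0,U)^D$ by $U\OO_k$. On all but a proportion $o(1)$ of the boxes, each form takes values in a single translate. The claim gives the mean $1+o(1)$ on the latter boxes and $O(1)$ on the others. So $\Phi$ satisfies the hypothesis of the quoted theorem.

Let $\Phi'$ equal $\Phi$ on ${\cal A}'$ and $0$ elsewhere; its mean is $\gg1$. We obtain $\gg U^{2D}(\log B)^{-2\#H}$ pairs $(z,t)\in G^2$ with $z+Ht\subset{\cal A}'$ modulo $U$. Lift $z,t$ to $\OO_k$ so that $z,z+t\in{\cal A}'$. Then each $z+ht$ has coordinates $O(\epsilon U)$, so it belongs to ${\cal A}'$ itself. The pairs $(Wz+b,Wt)$ are as required.
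\end{proof}

\noindent{\it Proof of Proposition \ref{key}}. We begin with three reductions. First, adjoin to $P$ a new prime $\rho>q+1$. By Lemma \ref{adjust}(i) we can choose an admissible $\theta_\rho$ such that $\langle\rho,\theta\rangle$ generates $\mu_q$; this does not affect $\langle s_i,\theta\rangle$. Second, enlarge $Q$ as required in Lemma \ref{artin}. Third, let $c$ be a positive power of $Q^q$ such that $ca_i\in\OO_k$ for all $i$. Replacing $a_i,s_i,t$ by $ca_i,s_i/c,t/c$, we may suppose that $a_i\in\OO_k$ and forget the condition $t\equiv0$.

Let $H_0=\{0,1\}\cup\{\rho^ja_i:\ 1\leq i\leq m,\ 0\leq j<q\}$. By Gallai's theorem (van der Waerden's theorem in $\Z^D$) there is a finite set $H\subset\OO_k$, containing $0$ and $1$, such that every colouring of $H$ with $q$ colours has a monochromatic subset $h_0+\lambda H_0$, with $\lambda$ a positive integer. Such $\lambda$ are bounded by a number $\Lambda$ depending only on $H$.

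Take $Y$ large, and for each prime $p$ in Lemma \ref{artin} one element $\Pi$. For $s$ a unit at $\Pi$, let $[s/\Pi]$ be the Hilbert symbol of $s$ and $\Pi$ at the place $\Pi$. It is a character of $(\OO_K/\Pi)^*$ whose kernel is the group of $q$-th powers. If $s$ is a unit outside $P$, reciprocity gives $[s/\Pi]=\langle s,\theta\rangle^{-1}$. Hence $[s_i/\Pi]=1$, and $[\rho/\Pi]$ is a generator $\zeta$ of $\mu_q$ independent of $\Pi$. Keeping a proportion $\geq q^{-\Lambda}$ of the $\Pi$, we may also suppose that $[\lambda/\Pi]$ is independent of $\Pi$ for each $\lambda\leq\Lambda$.

Apply Lemma \ref{pattern} to the set $\cal A$ of the elements $\N_{K/k}\Pi$, with $B$ a constant multiple of $Y^{1/D}$ and $\delta'=\delta/2$. We find $\gg Y^2(\log Y)^{-O(1)}$ pairs $(z_0,t_0)$ such that
$$z_0+ht_0=\N_{K/k}\Pi_h,\qquad\N\Pi_h=p_h\qquad(h\in H).$$
For $h\neq h'$ the primes $p_h,p_{h'}$ determine $(z_0,t_0)$. So the number of pairs for which two of the integers $(p_h-1)/q$ have a common prime factor $\ell$ is $\ll\sum_{\ell>Y^\delta}(Y/\ell)^2\ll Y^{2-\delta}$. We may therefore fix a pair for which these integers are pairwise coprime. Then the $p_h$ are distinct, and consequently no $\Pi_h$ divides $t_0$.

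Give $h\in H$ the colour $[t_0/\Pi_h]$, and let $h_0+\lambda H_0$ be monochromatic. On this set $[\lambda t_0/\Pi_h]$ is constant, say equal to $\zeta^{-j}$ with $0\leq j<q$. Put
$$z=z_0+h_0t_0,\qquad t=\lambda\rho^jt_0,\qquad h_i=h_0+\lambda\rho^ja_i,\qquad\gP_i=(\Pi_{h_i}).$$
Then $z=\N_{K/k}\Pi_{h_0}$ and $z+a_it=\N_{K/k}\Pi_{h_i}$, which gives (a) and (b). Also $[t/\Pi_{h_i}]=1$, so $s_i/t$ lies in the group $C_i$ of $q$-th powers modulo $\gP_i$. This group has order $(p_{h_i}-1)/q$, which is prime to $q$. By Lemma \ref{artin}, $\Gamma^q$ maps onto each $C_i$. The orders being pairwise coprime, it maps onto $\prod C_i$. This gives (c).\qed
\medskip

For Theorem \ref{main} we also need a well-known fact on affine space.

\begin{lemma}\label{codim}
Let $Z\subset\A^N$ be closed of codimension $\geq2$, given by equations over $\Z$. Let $P$ be a finite set of primes such that $Z(\F_p)\neq\F_p^N$ for $p\notin P$. Given non-empty open sets in $\Q_p^N$ for $p\in P$, and a non-empty open cone in $\R^N$, there is a point of $\Q^N$ in all these sets which is integral outside $P$ and does not reduce into $Z$ modulo any $p\notin P$.
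\end{lemma}

\begin{proof}
Take $x_1\notin Z$, integral outside $P$, in the given $p$-adic sets. Choose $e\in\Z^N$ in the cone such that the line $x_1+\tau e$ misses $Z$ over $\bar\Q$, and such that $x_1+e\notin Z$ modulo each of the finitely many $p\notin P$ where $x_1\in Z$. The line misses $Z$ modulo all but finitely many $p$. For each remaining $p\notin P$, one of the classes $\tau\equiv0$, $\tau\equiv1$ avoids $Z$. Take a large positive integer $\tau$ in these classes, $p$-adically small for $p\in P$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}}. Choose a $q$-good field $K\supset k$ by Lemma \ref{good}, with $K=\Q$ if $k=\Q$. Its degree is bounded in terms of $[k:\Q]$, and we shall only need $\#S\geq2\eta+1$. We look for the solution on a suitable plane through the origin.

Call {\it blocks} the classes of indices $i$ for which $L_i,M_i$ span a given space. Put
$$\Delta_i(x,e)=L_i(x)M_i(e)-L_i(e)M_i(x).$$
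Within a block these alternating forms are proportional. Identifying $\OO_k^n$ with $\Z^{nD}$, let $Z$ be the union of the sets
$$\{\N L_i=\N L_j=0\}\quad(i\neq j),\qquad\{\N L_i=\N M_i\cdot(\N M_i-1)=0\}.$$
Over $\bar\Q$ the polynomial $\N L_i$ is a product of linear forms, none of which divides $\N L_j$, $\N M_i$ or $\N M_i-1$. So $Z$ has codimension $\geq2$.

Let $P_0$ be a finite set of primes containing those below $S\cup T$, those which divide $q$ or ramify in $K$, and those required by Lemma \ref{codim}. Take it so large that outside $P_0$ the forms $L_i,M_i$ are integral, the $c_i$, the $\alpha_{ij}$ and the ratios $\Delta_i/\Delta_j$ for linked $i,j$ are units, and $A_{ij,v}=1$ on $\Omega_v$. Outside $P_0$ we may replace $x_v$ by any other point of $\Omega_v$, without affecting the hypothesis or the conclusion.
\smallskip

{\it Auxiliary places}. Choose a place $v_i$ for each index $i$ and a place $v_I$ for each block $I$. We take them above distinct large primes which split completely in $K$. Let $P_1$ be the union of $P_0$ and these primes. At the places $v$ above the new primes we choose $x_v\in\Omega_v$ as follows.
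\begin{itemize}
\item If $v=v_i$, we require that $\ord_vL_i(x_v)=1$, $M_i(x_v)=1$, and that the other $L_j(x_v)$ be units. This is possible because $L_j$ does not vanish identically on $L_i=M_i-1=0$.
\item Otherwise we require all the $L_j(x_v)$ to be units.
\item If $v=v_I$, we also require that forms $\Delta_j(x_v,\cdot)$ from different blocks be non-proportional modulo $v$. The form $\Delta_j(x_v,\cdot)$ lies in the span of $L_j,M_j$ and vanishes at $x_v$. Two such spans share at most one form up to scalars, so it suffices to avoid finitely many hyperplanes.
\end{itemize}

{\it Choice of the plane}. Choose admissible $\theta_p$ for $p\in P_1$, and write $z_v\in\OO_v^*$ for the $v$-component of $\N_{K/k}\theta$. By Lemma \ref{codim} there is $x^0\in k^n$, integral outside $P_1$, such that:
\begin{itemize}
\item $z_vx^0$ is as close as we wish to $x_v$, for $v$ above $P_1$;
\item $L_i(x^0)$ and $L_i(x_v)$ have the same sign at each real place $v$;
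\item $x^0\notin Z$ modulo $p$, for all $p\notin P_1$.
\end{itemize}
Next choose $e\in\OO_k^n$ by congruences at the auxiliary places. At each $v_i$ all the $\Delta_j(x^0,e)$ are to be units. At $v_I$ they are to have order $1$ for $j\in I$ and order $0$ for $j\notin I$. Put
$$b_i=L_i(x^0),\qquad a_i=L_i(e)/b_i,\qquad\gamma_i=\Delta_i(x^0,e)/b_i=M_i(e-a_ix^0).$$
Taking $e$ off some hyperplanes, we may suppose the $a_i$ distinct. We have identically
\begin{equation}\label{plane}
L_i(zx^0+te)=b_i(z+a_it),\qquad M_i(zx^0+te)=M_i(x^0)(z+a_it)+\gamma_it.
\end{equation}

Let $P\supset P_1$ be finite and such that all the $b_i,\gamma_i$ are units outside $P$. For $p\in P\setminus P_1$ we choose an admissible $\theta_p$ such that $z_vx^0\in\Omega_v$ for all $v|p$. If $p$ divides no $\N b_i$, any choice will do. Otherwise, since $x^0\notin Z$ modulo $p$, it divides $\N b_i$ for just one $i$, and $\N M_i(x^0)\not\equiv0,1\pmod p$. As $p$ is unramified in $K$, we can choose $\theta_p$ with $\N_{K/k}\theta_p=M_i(x^0)^{-1}$. This is admissible, and $g_i(z_vx^0)=0$.
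\smallskip

{\it The symbols}. Put $\varepsilon_i=\langle\gamma_i,\theta\rangle$. Let $i,j$ be linked, and set $\beta=\alpha_{ij}b_j$, $\beta'=\alpha_{ji}b_i$. Since $L_i(e-a_ix^0)=0$, we have $\gamma_i=\beta(a_j-a_i)$. Likewise $\gamma_j=\beta'(a_i-a_j)$, so $\gamma_i/\gamma_j=-\beta/\beta'$. Using $(z,z)_v=(-1,z)_v$ we obtain
$$A_{ij,v}(z_vx^0)=(z_v\beta,z_v\beta')_v=(\beta,\beta')_v\,(\gamma_i/\gamma_j,z_v)_v .$$
Take the product over the places above $P$ and the archimedean ones, where we put $z_v=1$. The left side gives $1$, by (\ref{rec}) and the choice of $x^0$. The symbols $(\beta,\beta')_v$ give $1$ by reciprocity. By (\ref{proj}) we conclude that $\varepsilon_i^{q/w}$ depends only on the block of $i$.

At $v_I$, $\gamma_i$ has order $1$ for $i\in I$ and is a unit otherwise. By Lemma \ref{adjust}(i) we can multiply all the $\varepsilon_i$, $i\in I$, by a common arbitrary factor, without changing the others. So we may suppose that $\varepsilon_i^{q/w}=1$ for all $i$. This alters $z_v$ at $v=v_I$, but $z_vx^0$ remains in $\Omega_v$, since the $b_j$ are units there.

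At $v_i$, $\gamma_i$ has order $-1$ and the other $\gamma_j$ are units. By Lemma \ref{adjust}(ii) we can now arrange that $\varepsilon_i=1$ for all $i$, without altering any $z_v$.
\smallskip

{\it Conclusion}. Apply Proposition \ref{key} with $s_i=\gamma_i^{-1}$, with $Q$ highly divisible, and with $\Gamma$ the group of $S$-units $\equiv1\pmod{Q\OO_v}$ for all $v\notin S$ above $P$. This group has rank $\#S-1\geq2\eta$. Put
$$x=u\,(zx^0+te).$$
If $v\notin S$ lies above $P$, then $x$ is close to $z_vx^0$. Hence it is close to $x_v$ for $v\in T$, and lies in $\Omega_v$ for $v\notin T$. If $v$ is outside $P$, then $x$ is integral at $v$, and by (\ref{plane}) $L_i(x)$ is a unit unless $v=\gp_i$. At $\gp_i$ it has order $1$, while $M_i(x)\equiv u\gamma_it\equiv1$. So $x\in\Omega_v$ in all cases.\qed
\medskip

\noindent{\it Proof of Corollary \ref{noobs}}. Only the second case needs an argument. Fix an index $i_0$ in each block. The above proof requires (\ref{rec}) only for the pairs $(i,i_0)$ with $i\neq i_0$ in that block. There are at most $m-1$ such pairs, and we assign to each its own finite place $v\in S$. Choose $\xi\in k_v^n$ such that $L_i(\xi)=0$, the other $L_j(\xi)$ are non-zero, and $\alpha_{ii_0}L_{i_0}(\xi)$ is a uniformizer. As $x_v$ varies near $\xi$, $L_i(x_v)$ takes all classes modulo $w$-th powers, while the classes of the other $L_j(x_v)$ stay fixed. So $A_{ii_0,v}(x_v)$ takes all values, and the symbols of the other pairs stay fixed. Thus we can satisfy these conditions by changing the $x_v$ with $v\in S$, which do not appear in the conclusion.\qed
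\medskip

\noindent{\it Proof of Corollary \ref{hilb}}. A thin set lies in the union of a proper closed subset and finitely many sets $\pi_j(Y_j(k))$, where $\pi_j:Y_j\to\A^n$ is generically finite of degree $\geq2$ and $Y_j$ is geometrically irreducible. For each $j$ there are infinitely many $v$ such that a positive proportion of the classes of $\OO_v^n$ modulo $v$ contain no point of $\pi_j(Y_j(k))$ \cite[\S3.6]{se2}. At distinct large places, choose such classes, and one class avoiding the closed subset, all off the hyperplanes $L_i=0$. They are contained in $\Omega_v$. Take $x_v$ in these classes, and equal to the given solution at the other places. Then (\ref{rec}) holds, and Theorem \ref{main} gives a solution outside the thin set.\qed
\medskip

\noindent{\it Proof of Theorem \ref{dens}}. Let $H_i$ be the hyperplane $L_i=0$, and choose an irreducible non-homogeneous factor $\tilde g_i$ of the restriction of $g$ to $H_i$. For $\xi\in H_i$, let $G_i(\sigma,\xi)$ be $\tilde g_i(\sigma\xi)$ divided by the highest power of the variable $\sigma$ which divides it identically. It has positive degree in $\sigma$, and no repeated factor, since $\tilde g_i$ has none. So the product $R_i(\xi)$ of its leading coefficient, constant term and discriminant with respect to $\sigma$ is a non-zero form on $H_i$. Fix a plane through the origin, defined over $k$, which meets the $H_i$ in distinct lines on which $R_i$ does not vanish identically.

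Let $D'=[k:\Q](\deg g)^m$, and let $q$ correspond to $D'$ in Lemma \ref{good}. Choose places $v_1,\ldots,v_m$ above distinct large primes. Modulo $v_i$, take a basis of our plane whose first vector lies on $H_i$. Choose $x^0\in\OO_k^n$ which reduces to these first vectors, such that $b_i=L_i(x^0)$ has order exactly $1$ at $v_i$. Let $\cal E$ be the set of $e\in\OO_k^n$ which reduce to the second vectors and for which the numbers $a_i=L_i(e)/b_i$ are distinct. It is Zariski-dense. Choose $S$ so that the $b_i$ are $S$-units, $g$ and the $L_i$ have coefficients in $\OS$, and $\#S>2D'q$.

Let $e\in\cal E$, and put $\xi_j=b_je-L_j(e)x^0\in H_j$. At $v_i$, all the $R_j(\xi_j)$ are units, and so is $b_j$ for $j\neq i$. Let $\sigma_j$ be a root of $G_j(\sigma,\xi_j)$, so that $g(\sigma_j\xi_j)=0$. The field $K=k(\sigma_1,\ldots,\sigma_m,\mu_q)$ is $q$-good, of degree $\leq D'q$. At a place $\nu_i|v_i$ it is unramified, and the $\sigma_j$ are units. Hence $s_j=\sigma_jb_j$ has order $1$ at $\nu_j$, and order $0$ at $\nu_i$ for $i\neq j$.

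Take a sufficiently large set $P$ and an admissible $\theta$. By Lemma \ref{adjust}(i), applied at the $\nu_i$, we may suppose that $\langle s_i,\theta\rangle=1$ for all $i$. Apply Proposition \ref{key} with $\Gamma=\OS^*$ and with $Q$ divisible by all the primes of $P$. Put $x=u(zx^0+te)\in\OS^n$. By (b), $F(x)$ generates the ideal $\gp_1\cdots\gp_m$ of $\OS$. Modulo $\gP_i$ we have
$$x\equiv ut(e-a_ix^0)=ut\,\xi_i/b_i\equiv\sigma_i\xi_i ,$$
so $\gp_i$ divides $g(x)$. Thus $F(x)\,|\,g(x)$.

We may multiply $x$ by any $S$-unit $\equiv1$ modulo $\gp_1\cdots\gp_m$, so the line $kx$ contains infinitely many solutions. Increasing $Q$ makes the non-zero number $t/z$ arbitrarily small above $P$. So we obtain infinitely many such lines in the plane spanned by $x^0$ and $e$. The Zariski closure of the solutions therefore contains this plane. Since $S$ does not depend on $e$, it contains $\cal E$, and is the whole of $\A^n$.\qed

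\section{Geometry of certain affine varieties}\label{geometry}

We now study the variety $X:\ L_i(x)y_i=g_i(x)$ of a non-degenerate system. The projection to $\A^n$ is an isomorphism over $V$, so we view $V$ as an open subset of $X$.
\medskip

\noindent{\it Proof of Theorem \ref{geo}}. Consider the part of $X$ on which exactly the $L_i$ with $i\in I$ vanish. There $g_i=0$ for $i\in I$ too. If this part is not empty, the differentials $dL_i,dg_i$ $(i\in I)$ are independent, and it has dimension $(n-2\#I)+\#I=n-\#I$. The differentials of the equations are $y_i\,dL_i-dg_i$ for $i\in I$, while for $i\notin I$ they involve $dy_i$; so they are independent. Hence $X$ is smooth of pure dimension $n$, and $V$ is dense in it. The only prime divisors of $X$ outside $V$ are the closures $E_i$ of the parts with $I=\{i\}$.

The map $\pi_1(V(\C))\to\pi_1(X(\C))$ is surjective, as in \cite[\S3]{cz}, and the first group is normally generated by small loops around the hyperplanes. Take a small disc inside $g_i=0$, transverse to $L_i=0$ and disjoint from the other hyperplanes. It lifts to $X$, with $y_i=0$. So its boundary is contractible in $X(\C)$, and $X$ is simply connected.

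For each set $I$ of $n$ indices, consider the form $\omega_I=\bigwedge_{i\in I}dL_i/L_i$. On $X$ we have $dL_i\wedge dg_i=L_i\,dL_i\wedge dy_i$. So $dx_1\wedge\cdots\wedge dx_n$ is divisible by $L_i$ along $E_i$, and $\omega_I$ is regular on $X$. Being a product of logarithmic differentials, it has at most simple poles on any smooth compactification. For $I\subset\{1,\ldots,n+1\}$, the ratios of these forms are constant multiples of the $L_i/L_j$, which define the projection $V\to\Pp_{n-1}$. Hence $\bar\kappa(X)\geq n-1$. The fibres of this projection are isomorphic to $\Gm$, so $\bar\kappa(X)<n$.

Finally, let $i,j$ be linked. The cyclic algebra $(\alpha_{ij}L_j,\alpha_{ji}L_i)$ of degree $w$ is unramified on $V$. It is unramified along $E_i$, where its first entry equals $M_i=1$, and likewise along $E_j$. Along the other divisors both entries are units. By purity it lies in ${\rm Br}(X)$. Take an adelic point of $X$ orthogonal to ${\rm Br}(X)$, and move its components slightly into $V(k_v)$. It then satisfies the hypotheses of Theorem \ref{main}, for every large $T$. So it is a limit of rational points in the adeles outside $S$. The last assertion follows in the same way from Corollary \ref{noobs}.\qed

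\section{Obstructions on certain surfaces}\label{counter}

In this section $n=2$, and we write $(x,y)$ for the coordinates.
\medskip

\noindent{\it Proof of Theorem \ref{ctex}}. Over $\Z$ we have $\max\{|L_1|,|L_2|\}\gg\max\{|x|,|y|\}$. So at every solution one of the integers $g_1/L_1$, $g_2/L_2$ is bounded, and the solutions lie on finitely many lines $g_i=cL_i$.

For the second assertion, let $h$ run through $0,1,\ldots,\#S$. Take the linked pairs
$$L_h=x-hy,\qquad L_h'=x-(h+\epsilon)y,$$
with all the dividends equal to $y-1$, where $\epsilon\in k^*$ is very small at every place of $S$. The symbol of the $h$-th pair is
$$A_{h,v}=(-L_h'/\epsilon,\ L_h/\epsilon)_v=(L_h'/L_h,\ L_h/\epsilon)_v .$$
For $v\in S$, the quotient $L_h'/L_h=1-\epsilon y/(x-hy)$ is a $w$-th power in $k_v$ unless $x/y$ is close to $h$. This happens for at most one $h$. So for each rational point there is an $h$ such that $A_{h,v}=1$ for all $v\in S$, and therefore $\prod_{v\notin S}A_{h,v}=1$. On the other hand, apply the argument of Corollary \ref{noobs} at $\#S+1$ finite places outside $S$. It produces local points for which all these products differ from $1$. For $T$ large, they cannot be approximated as in Theorem \ref{main}.\qed
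\medskip

{\bf Concluding remarks}. Campana's conjecture remains open in general, even for affine surfaces. Our method needs the divisor to be a product of distinct linear forms: linearity is required by Szemer\'edi's theorem, and a repeated factor would call for control of the units modulo squares of primes. The bound $\#S\geq r$ is used only in Lemma \ref{artin}, and we do not know whether Theorem \ref{main} holds as soon as $\OS^*$ is infinite.

\end{document}
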